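\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zl}{\mathbb Z_{(\ell)}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Non-zero coefficients of modular forms mod $\ell$]{A square-root lower bound for non-zero coefficients of modular forms mod $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bella\"{\i}che, Green and Soundararajan on the number of coefficients of a weakly holomorphic modular form of half-integral weight that are non-zero modulo a prime. The proof rests on Sturm's bound, and needs no Galois representations, sieves or zero-density estimates. It improves their bound $\sqrt X/\log\log X$ to the best possible $\sqrt X$, and it applies in integral weight as well.
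\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $\Oc$ is the ring of integers of a number field and $\lambda$ is a prime of $\Oc$ dividing the rational prime $\ell$. We write $q=e^{2\pi i z}$. Implied constants may depend on the form $f$ and on $\lambda$.

\begin{theorem}\label{main}
Let $f=\sum_{n\ge n_0}a_nq^n$ be a weakly holomorphic modular form of weight $k\in\frac12\Z$ on $\Gamma_1(N)$, with coefficients in $\Oc$. Suppose that $f \bmod \lambda$ is not constant; if $\ell$ is odd and $k\notin\Z$, it is enough to suppose that $f\not\equiv0\pmod\lambda$. Then, for large $X$,
$$
\#\{n\le X:\ a_n\not\equiv 0 \pmod\lambda\}\gg\sqrt X .
$$
\end{theorem}

For $k\notin\Z$ these are the hypotheses of Bella\"{\i}che, Green and Soundararajan \cite[Theorem 1]{BGS}. They proved the lower bound $\sqrt X/\log\log X$ and suggested that $\sqrt X$ should hold. Two special cases illustrate the statement.

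\begin{example}
The form $1/\eta(24z)=\sum p(n)q^{24n-1}$ shows that, for every prime $\ell$, the partition function $p(n)$ is prime to $\ell$ for $\gg\sqrt X$ integers $n\le X$. For $\ell=2$ this was proved by Zheng \cite[Appendix A]{OS}, and Wang \cite{W1,W2} has since reached $X^{4/5}/\log X$. Those results concern particular forms modulo $2$.
\end{example}

\begin{example}
Let $j=\sum c(n)q^n$ be the modular invariant. For every prime $\ell$ we find that $\ell\nmid c(n)$ for $\gg\sqrt X$ integers $n\le X$. This includes the primes $3\le\ell\le11$, left open in \cite[Example 3]{BGS}.
\end{example}

The proof in \cite{BGS} multiplies $f$ by a lacunary form and studies the product using Galois representations and Chebotarev's theorem, together with Siegel's theorem on integral points when $\ell=2$. It then counts primes of the form $a+m^2$, using a sieve, a zero-density estimate and Siegel's lower bound for $L$-values. We know of no other proof of the general statement. We proceed instead by finding a small non-zero coefficient in each of many residue classes modulo a power of $\ell$.

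\begin{theorem}\label{classes}
Let $f=\sum_{n\ge n_0}a_nq^n$ be a weakly holomorphic modular form of weight $k\in\frac12\Z$ on $\Gamma_1(N)$, with coefficients in $\Oc$, and fix $r$ with $a_r\not\equiv0\pmod\lambda$. Let $M\ge\ell^3$ be a power of $\ell$, and put
$$
U=\{u\in(\Z/M\Z)^\times:\ u\equiv1 \bmod \gcd(M,N)\}.
$$
For each $u\in U$ there is an integer $n\equiv ru^2\pmod M$ with $a_n\not\equiv0\pmod\lambda$. If $n(u)$ is the least one, then
$$
\sum_{u\in U}n(u)\le CM^3,
$$
where $C>0$ does not depend on $M$.
\end{theorem}

The main point is that the part of $f$ supported on a class mod $M$ is congruent to an explicit modular form of weight $O(M)$ and level $MN$, with poles no worse than those of $f$. Theorem \ref{classes} follows on multiplying these forms together and applying Sturm's bound. Besides that bound, we quote only the formula for the Hecke operator $T_p$, Dirichlet's theorem on primes in progressions, and the transformation laws of $\eta$ and of the Siegel functions. All primes $\ell$ are treated alike in Theorem \ref{classes}.

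The closest earlier result is Wang's \cite[Lemma 2.2]{W2}. It gives the estimate of Theorem \ref{classes} for $\ell=2$, odd $r$, and $f$ a polynomial in $1/\eta(24z)$, uniformly in the degree. Wang also takes a product over the classes, after showing that the subseries are conjugate in a tower of fields built from theta identities in characteristic $2$. Our construction in Section \ref{proof} replaces that tower and works for every $f$ and $\ell$.

Several other ideas are borrowed. Applying Sturm's bound to a product over a square class of progressions occurs in Radu \cite{R1}. That congruences propagate along square classes is due to Radu \cite{R2} and Raum \cite[Corollary 1.6]{Raum}, who use the $q$-expansion principle; Lemma \ref{hecke} gives what we need directly. Detecting residue classes by binomial polynomials in $q\,d/dq$ is familiar from Katz's theory of $p$-adic modular forms \cite{Katz}. Imitating $q\,d/dq$ by a Rankin--Cohen bracket with a form congruent to $1$ is a device of B\"ocherer and Nagaoka \cite{BN}. Finally, the multiplier $\eta(24z)^{\ell^m}$ in \S\ref{constants} is the one used in \cite{BGS}.

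\section{Deduction of Theorem \ref{main} from Theorem \ref{classes}}

\subsection{A preliminary lemma}

Let $\Zl$ be the ring of rationals with denominator prime to $\ell$, and let $R=\Oc\otimes\Zl$. For a Laurent series $h$ over $R$ with $h\not\equiv0\pmod\lambda$, let $\ord h$ be the least exponent whose coefficient is non-zero mod $\lambda$.

\emph{Sturm's bound} \cite[Theorem 1]{Sturm} says the following. If $h\in R[[q]]$ is a holomorphic modular form of integral weight $w$ on a congruence subgroup $\Gamma$, and $h\not\equiv0\pmod\lambda$, then\footnote{Sturm takes coefficients in $\Oc$. The forms below have bounded denominators by construction, so we reach that case on multiplying by an integer prime to $\ell$.}
\begin{equation}\label{sturm}
\ord h\le\frac{w}{12}\,[\SL_2(\Z):\Gamma].
\end{equation}

For $\gamma\in\SL_2(\Z)$ with lower row $(c,d)$, fix a branch of $(cz+d)^{1/2}$ and put $(F|_\kappa\gamma)(z)=(cz+d)^{-\kappa}F(\gamma z)$ for $\kappa\in\frac12\Z$. Half-integral weight is understood as in \cite[Chapter 1]{Ono}, with $4\mid N$. In particular $f|_k\gamma=\pm f$ for $\gamma\in\Gamma_1(N)$. For $h$ of integral weight $w$ on $\Gamma_1(L)$ and a prime $p\nmid L$, the diamond operator is $\langle p\rangle h=h|_w\gamma$, where $\gamma\in\Gamma_0(L)$ has $d\equiv p\pmod L$.

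\begin{lemma}\label{hecke}
Let $h=\sum b_nq^n$ be a cusp form of integral weight $w\ge1$ on $\Gamma_1(L)$, and let $p\nmid L$ be a prime, large in terms of $w$ and $L$. Suppose that $h$ and $\langle p\rangle h=\sum b_n^*q^n$ have coefficients in $R$, and that $b_{pn}\equiv0\pmod\lambda$ for $1\le n<p$. Then
$$
b_{p^2n}\equiv-p^{w-1}b_n^*\pmod\lambda\qquad\text{for all } n\ge1.
$$
\end{lemma}

\begin{proof}
By \cite[Proposition 5.2.2]{DS},
$$
T_ph=\sum_{n\ge1}b_{pn}q^n+p^{w-1}\sum_{n\ge1}b_n^*q^{pn}
$$
is a cusp form of weight $w$ on $\Gamma_1(L)$. Its coefficients below $q^p$ vanish mod $\lambda$. As $p$ is large, \eqref{sturm} forces $T_ph\equiv0\pmod\lambda$. Now read off the coefficient of $q^{pn}$.
\end{proof}

\subsection{The case where $f \bmod\lambda$ is not constant}

Choose $r\ne0$ with $a_r\not\equiv0\pmod\lambda$, and apply Theorem \ref{classes}. We have $|U|\ge\phi(M)/N\ge M/(2N)$, and $n(u)\ge n_0$ for all $u$. Hence $n(u)\le C_1M^2$ for at least half of the $u\in U$, with $C_1>0$ independent of $M$.

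If $n(u)=n(v)$, then $(u/v)^2\equiv1$ modulo $M/\gcd(M,r)$. There are at most four square roots of $1$ modulo a prime power, so each value of $n(u)$ is taken at most $4|r|$ times. Therefore
$$
\#\{n\le C_1M^2:\ a_n\not\equiv0\pmod\lambda\}\ge\frac{M}{16N|r|}.
$$
Taking $M$ to be the largest power of $\ell$ with $C_1M^2\le X$ gives the required bound.

\subsection{The case where $f \bmod\lambda$ is constant}\label{constants}

It remains to show that if $\ell$ is odd, $k\notin\Z$ and $f\equiv a_0\pmod\lambda$, then $a_0\equiv0\pmod\lambda$. Recall that $\eta(24z)=\sum_{m\ge1}(\frac{12}{m})q^{m^2}$ is a cusp form of weight $\frac12$ on $\Gamma_1(576)$ \cite[Corollary 1.62]{Ono}. If $Q$ is a large power of $\ell$, then $h=f\,\eta(24z)^Q=\sum b_nq^n$ is a cusp form of integral weight on $\Gamma_1(576N)$, and
$$
h\equiv a_0\sum_{m\ge1}\Big(\frac{12}{m}\Big)q^{Qm^2}\pmod\lambda .
$$
Take a large prime $p\equiv1\pmod{576N\ell}$, so that $\langle p\rangle h=h$. No $pn$ with $1\le n<p$ has the form $Qm^2$, so Lemma \ref{hecke} gives $b_{p^2Q}\equiv-b_Q\pmod\lambda$. This says that $a_0\equiv-a_0$, and so $a_0\equiv0\pmod\lambda$. Theorem \ref{main} follows.

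\section{Proof of Theorem \ref{classes}}\label{proof}

\noindent Write $F'=q\,dF/dq=(2\pi i)^{-1}dF/dz$. For $u\in U$, represented by an integer with $0<u<M$, put
$$
e_u=u^2-uM+\frac{M^2}{6},\qquad
P_u=\prod_{n\ge0}(1-q^{Mn+u})(1-q^{Mn+M-u}),\qquad
E_u=q^{e_u/(2M)}P_u .
$$
Up to sign, $E_u$ is the Siegel function $g_{(u/M,0)}(Mz)$. We use two classical facts about it (see \cite[Chapter 2, \S1]{KL} and \cite[Corollary 2]{Yang}). First, $E_u^{12M}$ is a modular function on $\Gamma_1(M)$ whose zeros and poles lie at the cusps. Second, if $\gamma\in\Gamma_0(M)$ has upper left entry $v$, then $E_u(\gamma z)$ is a constant multiple of $E_{uv}(z)$. Taking logarithmic derivatives, we see that
$$
G_u=2M\,E_u'/E_u=e_u+2M\,P_u'/P_u
$$
is a modular form of weight $2$ on $\Gamma_1(M)$, holomorphic also at the cusps, and that
\begin{equation}\label{G}
G_u|_2\gamma=G_{uv}.
\end{equation}

Given holomorphic functions $F$ and $G$ on the upper half-plane, set $F_0=F$ and
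\begin{equation}\label{rec}
F_i=GF_{i-1}'-\frac{k+4i-4}{2}\,G'F_{i-1}-(r+i)\,G^2F_{i-1}\qquad(1\le i\le M-1),
\end{equation}
and define $\Phi(F,G)=F_{M-1}/(M-1)!$. Fix a positive integer $s$, independent of $M$, such that $\Delta^sf^2$ is a cusp form, where $\Delta=\eta^{24}$. Put
$$
H_u=\Delta^s\,\Phi(f,G_u)^2,\qquad w=12s+2k+8(M-1),\qquad \Gamma=\Gamma_0(M)\cap\Gamma_1(N).
$$
The upper left entry of any element of $\Gamma$ reduces to an element of $U$.

\begin{lemma}\label{modular}
Each $H_u$ is a cusp form of weight $w$ on $\Gamma_1(MN)$. If $\gamma\in\Gamma$ has upper left entry $v$, then $H_u|_w\gamma=H_{uv}$.
\end{lemma}

\begin{proof}
For any $\gamma\in\SL_2(\Z)$ and $\kappa\in\frac12\Z$ we have
$$
(F|_\kappa\gamma)'=F'|_{\kappa+2}\gamma-\frac{\kappa c}{2\pi i(cz+d)}\,F|_\kappa\gamma .
$$
Apply this to $F_{i-1}$ with $\kappa=k+4i-4$, and to $G$ with weight $2$. The extra terms cancel in the combination $GF_{i-1}'-\frac\kappa2G'F_{i-1}$. By induction on $i$, replacing $(F,G)$ by $(F|_k\gamma,G|_2\gamma)$ therefore replaces $F_i$ by $F_i|_{k+4i}\gamma$. Hence
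$$
H_u|_w\gamma=\Delta^s\,\Phi(f|_k\gamma,\,G_u|_2\gamma)^2 .
$$
For $\gamma\in\Gamma$ this equals $H_{uv}$, by \eqref{G} and because $\Phi$ is linear in its first argument. In particular $H_u$ is invariant under $\Gamma_1(MN)$.

For arbitrary $\gamma$, the exponents in the Fourier expansion of $f|_k\gamma$ exceed $-s/2$, and those of $G_u|_2\gamma$ are non-negative. By \eqref{rec}, the exponents of $\Phi(f|_k\gamma,G_u|_2\gamma)$ also exceed $-s/2$. So $H_u$ vanishes at every cusp.
\end{proof}

Since $M/6\in\Zl$, we have $e_u\equiv u^2\pmod{M\Zl}$. Thus $e_u$ is a unit of $\Zl$.

\begin{lemma}\label{congruence}
The series $\Phi(f,G_u)$ has coefficients in $R$, and
$$
\Phi(f,G_u)\equiv e_u^{2M-2}\sum_{n\equiv ru^2\ (\mathrm{mod}\ M)}a_nq^n\pmod\lambda .
$$
\end{lemma}

\begin{proof}
We work with formal series, and change variable so that \eqref{rec} becomes diagonal. Write $e=e_u$ and put
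$$
t=q\,\big(P_u^{2/e}\big)^M,\qquad g=t'/t=G_u/e .
$$
Here $P_u^{2/e}\in1+q\Zl[[q]]$, because $\binom xi\in\Zl$ whenever $x\in\Zl$. Its $M$th power is, mod $\ell$, a series in $q^M$. So \emph{every exponent occurring in $t^n \bmod \ell$ is congruent to $n$ mod $M$.}

Next, $g\in1+\ell^3q\Zl[[q]]$, since $\ell^3\mid M$. The denominator of $\binom{1/4}{i}$ contains $\ell$ to a power less than $3i$ for $i\ge1$, so the binomial series gives $g^{1/4}\in1+\ell q\Zl[[q]]$. As $t\in q+q^2\Zl[[q]]$, we may expand
$$
f=g^{k/2}\sum_{n\ge n_0}b_nt^n\qquad\text{with } b_n\in R .
$$
Then $f\equiv\sum b_nt^n\pmod\lambda$, and by the italicized remark,
\begin{equation}\label{section}
\sum_{n\equiv ru^2\ (\mathrm{mod}\ M)}a_nq^n\equiv\sum_{n\equiv ru^2\ (\mathrm{mod}\ M)}b_nt^n\pmod\lambda .
\end{equation}

Let $\kappa=k+4i-4$. Using $G_u=eg$ and $t'=gt$, we compute
$$
G_u\,(g^{\kappa/2}t^n)'-\frac\kappa2\,G_u'\,g^{\kappa/2}t^n=en\,g^{\kappa/2+2}t^n .
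$$
So the $i$th step of \eqref{rec} sends $g^{\kappa/2}t^n$ to $e^2(n/e-r-i)\,g^{\kappa/2+2}t^n$. After $M-1$ steps we arrive at
\begin{equation}\label{diagonal}
\Phi(f,G_u)=e^{2M-2}\,g^{k/2+2M-2}\sum_{n\ge n_0}\binom{n/e-r-1}{M-1}b_nt^n ,
\end{equation}
which has coefficients in $R$.

For $x\in\Zl$, the number $\binom{x-1}{M-1}$ is the coefficient of $T^{M-1}$ in $(1+T)^{x-1}$. Since $(1+T)^M\equiv1+T^M\pmod\ell$, its residue mod $\ell$ depends only on $x$ mod $M$. Taking $x=1,\dots,M$, we see that the residue is $1$ if $x\equiv0\pmod M$, and $0$ otherwise. Reducing \eqref{diagonal} mod $\lambda$ thus keeps exactly the terms with $n\equiv re\equiv ru^2\pmod M$, and \eqref{section} completes the proof.
\end{proof}

We can now finish. By Lemma \ref{congruence}, $n(u)$ exists if and only if $H_u\not\equiv0\pmod\lambda$, and in that case $\ord H_u=s+2n(u)$. Since $a_r\not\equiv0$, we have $H_1\not\equiv0\pmod\lambda$.

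Given $u\in U$, Dirichlet's theorem provides arbitrarily large primes $p$ with $p\equiv1\pmod N$ and $p\equiv u\pmod M$. A matrix in $\Gamma_0(MN)$ with lower right entry congruent to $p$ mod $MN$ lies in $\Gamma$, and its upper left entry is $u^{-1}$ mod $M$. So $\langle p\rangle H_u=H_1$ by Lemma \ref{modular}. If $H_u$ vanished mod $\lambda$, then so would $H_1$, by Lemma \ref{hecke}. Hence $n(u)$ exists for every $u\in U$.

By Lemma \ref{modular}, $\Gamma$ permutes the forms $H_u$. Their product is therefore a cusp form of weight $w|U|$ on $\Gamma$, and it is non-zero mod $\lambda$. The index of $\Gamma$ in $\SL_2(\Z)$ is at most $2MN^2$, so \eqref{sturm} gives
$$
\sum_{u\in U}\big(s+2n(u)\big)=\ord\prod_{u\in U}H_u\le\frac{w|U|}{12}\cdot2MN^2\ll M^3,
$$
because $w\ll M$ and $|U|\le M$. This proves Theorem \ref{classes}. \qed

\section{Optimality of Theorems \ref{main} and \ref{classes}}

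\noindent The form $f=\eta(24z)$ is supported on the squares, so the bound $\sqrt X$ in Theorem \ref{main} cannot be improved in general. For the same form, with $r=1$, the integers $n(u)$ include $\gg M$ distinct positive squares. Their sum is then $\gg M^3$, so Theorem \ref{classes} is also sharp up to the constant.

The method finds one non-zero coefficient in each residue class, and it does not distinguish theta series from other forms. It therefore leaves open the expectation, discussed in \cite{BGS}, that most forms of half-integral weight have a positive proportion of non-zero coefficients mod $\lambda$.

\end{document}
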